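\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\K{{\mathbb K}}
\def\gr{\operatorname{gr}}

\begin{document}

\title[Formal vector fields and shortest Massey products]
{Formal vector fields on the line and the shortest Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B56; 55S30}
\keywords{Massey products, Buchstaber's conjecture, Witt algebra, singular vectors}

\begin{abstract}
The Lie algebra $L_1$ of formal vector fields on the line with zero $1$-jet has two basic cohomology classes $g^q_\pm$ in each degree $q\ge1$. Millionshchikov proved Buchstaber's conjecture by obtaining them from $H^1(L_1)$ through non-trivial Massey products of orders $2q-1$ and $3q-1$. We find the least possible order for every class of degree $q\ge2$, matrix products being allowed. It is $q+1$ for $g^q_-$. For $g^q_+$ it is $(3q+1)/2$ if $q$ is odd and $\lfloor 5q/3\rfloor+2$ if $q$ is even. Non-trivial products of exactly these orders generate $H^*(L_1)$. For even $q\ge6$ no non-trivial ordinary product reaches $g^q_+$ at the least order. We also construct, for all even $q$, a new series of non-trivial ordinary products of order $5q/2$.
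\end{abstract}
\maketitle

\section*{Introduction}
The cohomology of the positive part $L_1$ of the Witt algebra is of interest in topology because $U(L_1)$ is the Landweber-Novikov algebra with real coefficients, as Buchstaber and Shokurov showed \cite{BuSho}. By Goncharova's theorem \cite{G} each space $H^q(L_1)$, $q\ge1$, is spanned by two homogeneous classes $g^q_\pm$, and all their products vanish. Buchstaber's conjecture says that they can nevertheless be reached from $H^1(L_1)$ by non-trivial Massey products.

The first Massey products containing $g^q_\pm$ were found by Feigin, Fuchs and Retakh \cite{FeFuRe}, but these also contain zero. Artel'nykh \cite{Artel} announced non-trivial products for all classes except $g^q_+$ with $q$ even. The conjecture was proved by Millionshchikov \cite{Mill}, whose products have orders $2q-1$ and $3q-1$. See \cite{LiMill} for a survey, and \cite{BuPo} for the realization of classes by Massey products over general Hopf algebras.

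Here we prove the conjecture with the best possible orders. Our main result, Theorem \ref{main}, says that {\it the least order of a Massey product containing $g^q_-$, $q\ge2$, is $q+1$, that for $g^q_+$ it is
\begin{equation}\label{Nq}
N(q)=\begin{cases}(3q+1)/2,& q \text{ odd},\\ \lfloor 5q/3\rfloor+2,& q\text{ even},\end{cases}
\end{equation}
and that $H^1(L_1)$ generates $H^*(L_1)$ by non-trivial products of these orders.} The lower bounds hold for all products of classes of positive degree, ordinary or matrix, trivial or not.

For $g^q_-$, and for $g^q_+$ with $q$ odd, the lower bound comes from counting weights, and Artel'nykh's products attain it. The main work concerns even $q$, where the count of weights gives the wrong rate of growth. In this case the minimum is attained by a matrix product, and for $q\ge6$ by no non-trivial ordinary one. For ordinary products we lower the order from $3q-1$ to $5q/2$. We do not determine whether $5q/2$ is the least order of a non-trivial ordinary product when $q\ge4$.

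We use the method of \cite{FeFuRe}, which computes Massey products by the free resolution made of Virasoro singular vectors. The thread module of Section \ref{thread}, and the idea of deducing non-triviality from its uniqueness, come from \cite{Mill}. Our new tool, introduced in Section \ref{quotient}, is the quotient of two singular vectors, expanded in decreasing powers of $e_2$. The first negative powers in this series control the products, and we show that they are present by estimating coefficients at a suitable prime. The link between singular vectors and covariant differential operators is known from \cite{BDIZ}, and generalized powers of $e_1$ were used by Kent \cite{Kent}.

\section{Cohomology of $L_1$ and Massey products}
Let $\K$ be a field of characteristic zero. The algebra $L_1$ has the basis
$$e_i=z^{i+1}\frac{d}{dz},\quad i\ge1,\qquad [e_i,e_j]=(j-i)e_{i+j},$$
and is generated by $e_1,e_2$. Its cochain complex is $\Lambda(e^1,e^2,\dots)$, with $d\omega(X,Y)=\omega([X,Y])$ on $1$-forms. Both $e_i$ and $e^i$ have weight $i$. Put $\Delta_\pm(q)=(3q^2\pm q)/2$.

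\begin{theorem}[Goncharova \cite{G}]
For $q\ge1$ the space $H^q(L_1)$ has a basis $g^q_-,g^q_+$ of classes of weights $\Delta_-(q),\Delta_+(q)$.
\end{theorem}

For a matrix $a$ of $p$-forms put $\bar a=(-1)^{p+1}a$.

\begin{definition}[\cite{May}]
Let $\alpha_i$, $1\le i\le N$, be an $r_{i-1}\times r_i$ matrix over $H^{p_i}(L_1)$, where $N\ge2$, $p_i\ge1$ and $r_0=r_N=1$. A defining system consists of matrices $a(i,j)$, $i\le j$, $(i,j)\ne(1,N)$, of forms of degree $1+\sum_{r=i}^j(p_r-1)$, such that $a(i,i)$ represents $\alpha_i$ and
$$da(i,j)=\sum_{r=i}^{j-1}\bar a(i,r)a(r+1,j).$$
Its value is the class of $c=\sum_{r=1}^{N-1}\bar a(1,r)a(r+1,N)$. The set of all values is the Massey product $\langle\alpha_1,\dots,\alpha_N\rangle$ of order $N$. The product is non-trivial if it is non-empty and does not contain $0$. It is ordinary if all $r_i=1$.
\end{definition}

We call $j-i+1$ the length of the block $a(i,j)$. As in \cite{BaTa}, the blocks form a strictly triangular matrix $\A$, the formal connection, and
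\begin{equation}\label{MC}
d\A-\bar\A\A=-cE,
\end{equation}
where $E$ is the matrix unit in the corner.

\begin{lemma}\label{weights}
Every value is given by a defining system in which each block of degree $p$ and length $r$ involves only weights $\le\Delta_+(p)+2(r-1)$. A value in $H^q(L_1)$ of a product of order $N$ involves only weights $\le\Delta_+(q-1)+2(N-1)$.
\end{lemma}
\begin{proof}
We use induction on $r$. If $p'+p''=p+1$ and $p',p''\ge1$, then
$$\Delta_+(p')+\Delta_+(p'')=\Delta_+(p+1)-3p'p''\le\Delta_+(p)+2.$$
So $da(i,j)$ satisfies the bound required of $a(i,j)$. The part of $a(i,j)$ of higher weight is therefore closed, and by Goncharova's theorem it equals $-db$ for some $b$. Place $b$ in the same block and replace $\A$ by $\A+db-\A b-\bar b\A$. This preserves (\ref{MC}), removes the unwanted part, and otherwise changes only longer blocks. Deleting the new corner entry changes $c$ by an exact form. The same inequality gives the bound for $c$.
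\end{proof}

\section{The theorems of Artel'nykh and Millionshchikov}
We record the earlier results for comparison; our proofs do not depend on them. Classes are taken up to non-zero factors. The note \cite{Artel} states, without proofs, that the products
$$g^{k+1}_-\in\langle\underbrace{e^2,\dots,e^2}_{k},g^k_+,e^1\rangle,\qquad
g^{2r+1}_+\in\langle\underbrace{e^2,\dots,e^2}_{3r+1},g^{2r}_+\rangle$$
are non-trivial. The second inclusion itself goes back to \cite{FeFuRe}.

\begin{theorem}[Millionshchikov \cite{Mill}]
There are non-trivial products $g^2_-\in\langle e^1,e^2,e^2\rangle$, $g^2_+\in\langle e^1,e^2,e^1,e^1,e^2\rangle$ and, for $k\ge2$,
\begin{align*}
g^{k+1}_-&\in\langle\underbrace{e^1,\dots,e^1}_a,e^2,\underbrace{e^1,\dots,e^1}_b,g^k_+\rangle,\quad a+b=2k-1,\\
g^{k+1}_+&\in\langle\underbrace{e^1,\dots,e^1}_k,e^2,\underbrace{e^1,\dots,e^1}_{2k},g^k_+\rangle.
\end{align*}
\end{theorem}

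\section{Singular vectors and the $L_1$-resolution}
Let $U=U(L_1)$, let $I$ be its augmentation ideal, and write $x=e_1$, $y=e_2$. The Verma module $V(h)$ over the Witt algebra is the free $U$-module on a vector $v$ with $e_0v=hv$ and $e_{-r}v=0$ for $r>0$. A vector killed by all $e_{-r}$ is singular. For $h=((3a-2b)^2-1)/24$ there is a singular vector $S_{a,b}v$, where $S_{a,b}=e_1^{ab}+\cdots$ has weight $ab$ and rational coefficients \cite{FeFu}. In particular $S_{2k+1,1}v$ and $S_{1,3k+2}v$ are singular in $V(\Delta_+(k))$.

\begin{theorem}[Benoit, Saint-Aubin \cite{BenSA}]
One has $S_{p,1}=S_p(-\frac32)$ and $S_{1,p}=S_p(-\frac23)$, where
\begin{equation}\label{BSA}
S_p(t)=\sum_{i_1+\dots+i_s=p}\Bigl(\prod_j\theta_j\Bigr)e_{i_1}\cdots e_{i_s},\qquad\theta_j=tj(p-j).
\end{equation}
The sum is over sequences of positive integers, and $j$ runs over those of $1,\dots,p-1$ that are not partial sums $i_1+\dots+i_r$.
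\end{theorem}

We need two known consequences (cf. \cite{FeFu,FeFuRe,Mill}). Let $\pi:U\to\K[x,y]$ be the abelianization. Then
\begin{align}
\pi S_p(t)&=\prod_{i=0}^{p-1}\bigl(x+(p-1-2i)\sqrt{-ty}\bigr),\label{ab}\\
S_p(t)z^j&=\prod_{i=0}^{p-1}(j+i+\theta_i)\,z^{j+p}.\label{fun}
\end{align}
The first is Sylvester's tridiagonal determinant, and the second is checked by expanding the product. By (\ref{ab}), for $t\ne0$ the element $S_{2r}(t)$ contains $y^r$, and $S_{2r+1}(t)$ contains $y^rx$, with non-zero coefficients.

\begin{theorem}[Rocha-Caridi, Wallach \cite{RochWall}; Feigin, Fuchs \cite{FeFu}]\label{res}
The trivial module has a graded free resolution with two generators, of weights $\Delta_\pm(k)$, in each degree $k\ge1$. The resulting complex computing $H^*(L_1,M)$ is $M\to M^2\to M^2\to\cdots$, with
$$d_0=\begin{pmatrix}S_{1,1}\\S_{1,2}\end{pmatrix},\qquad
d_k=\begin{pmatrix}S_{1,3k+1}&-S_{2k+1,1}\\S_{2k+1,2}&-S_{1,3k+2}\end{pmatrix}.$$
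\end{theorem}

From now on $q\ge2$ is fixed and $k=q-1$. We write
$$d_k(u_-,u_+)=(Au_--Bu_+,\;Cu_--Du_+).$$
The weights of $A,B,C,D$ are $3q-2$, $2q-1$, $4q-2$, $3q-1$. By rescaling $g^q_\pm$ we may multiply either row of $d_k$ by a non-zero constant.

\begin{definition}
Let $\omega_1,\dots,\omega_a$ be matrices over $H^1(L_1)$. A module of type $(\omega_1,\dots,\omega_a)$ is a filtered module $V=V^0\supset\dots\supset V^{a+1}=0$ with $L_1V^i\subset V^{i+1}$, together with bases of the quotients in which the action $V^{i-1}/V^i\to V^i/V^{i+1}$ has matrix $\omega_i$. The first and last quotients must be one-dimensional.
\end{definition}

Let $V$ and $W$ have types $(\omega_1,\dots,\omega_a)$ and $(\eta_1,\dots,\eta_b)$, where $\eta_j\in H^1(L_1)$ and $a+b\ge1$. Denote by $v_i,w_j$ lifts of the basis vectors of one-dimensional quotients. In $M=V\otimes W$ put
$$\tau=v_0\otimes w_0,\qquad\sigma=v_a\otimes w_b,\qquad M'=V^1\otimes W+V\otimes W^1.$$
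The following is a two-sided form of the method of \cite{FeFuRe}.

\begin{proposition}\label{dict}
Let $\Omega=\beta_-g^k_-+\beta_+g^k_+$. Up to a common sign, the values of $\langle\omega_a,\dots,\omega_1,\Omega,\eta_1,\dots,\eta_b\rangle$ are the classes $c_-g^q_-+c_+g^q_+$ such that
\begin{equation}\label{system}
Au_--Bu_+=c_-\sigma,\qquad Cu_--Du_+=c_+\sigma
\end{equation}
for some $V,W$ of the given types and some $u_\pm\in\beta_\pm\tau+M'$.
\end{proposition}
\begin{proof}
The equations for the blocks lying to the left of $\Omega$ say that they define a module $V$. The blocks to the right define a module whose dual, after changing signs of basis vectors, is $W$. The remaining blocks form a $k$-cochain $u$ with values in $M$. Their equations say that $u$ is closed modulo $\sigma$ and represents $\Omega$ modulo $M'$, and then $du=\pm c\sigma$. Thus the values are the images, under the connecting map
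$$H^k(L_1,M/\K\sigma)\to H^q(L_1),$$
of the classes that lift $\Omega$. This description does not depend on the resolution, so we may use Theorem \ref{res}. (Cochains of bounded weight give the same cohomology as all cochains, by Goncharova's theorem and induction on the dimension of the module.)
\end{proof}

Suppose that all $\omega_i$ are non-zero elements of $H^1(L_1)$. Give $\omega_i$ weight $1$ if it lies in $\K e^1$ and weight $2$ otherwise. Give $v_i$ the total weight of $\omega_1,\dots,\omega_i$.

\begin{lemma}\label{top}
In this situation $e_r$ raises weights in $V$ by at least $r$. The parts of the operators $e_r$ that raise weights by exactly $r$ define a graded module $V^\circ$, whose type consists of the highest components of the $\omega_i$.
\end{lemma}
\begin{proof}
We claim that the weights in a block are at most the total weight of the forms $\omega_i$ it covers. This is clear for length $1$. For greater length it holds for the differential of the block, by induction. The excess part is then a closed $1$-form with weights $>2$, so it is zero. The module $V^\circ$ is the associated graded module of the weight filtration.
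\end{proof}

\section{The quotient of two singular vectors}\label{quotient}
In this section and the next $q$ is even. Put
\begin{gather*}
\Delta=\Delta_+(k),\qquad\Delta_\pm=\Delta_\pm(q),\qquad m=\frac{3q-2}2,\\
\kappa=2\Bigl\lfloor\frac q6\Bigr\rfloor+2,\qquad n=\frac{3q+\kappa}2=N(q)-1.
\end{gather*}
We scale the rows of $d_k$ so that
\begin{equation}\label{norm}
B=\frac{S_{2k+1,1}}{(-6)^kk!^2},\qquad D=\frac{S_{1,2m+1}}{(-8/3)^mm!^2}.
\end{equation}
By (\ref{ab}), $\pi B=y^kx\,s^B(X)$ and $\pi D=y^mx\,s^D(X)$, where $X^2=x^2/y$ and
$$s^B=\prod_{i=1}^k\Bigl(1-\frac{X^2}{6i^2}\Bigr),\qquad s^D=\prod_{i=1}^m\Bigl(1-\frac{3X^2}{8i^2}\Bigr).$$
Let $f=s^D/s^B$. We denote the coefficients of $X^\delta$ by $s^B_\delta,s^D_\delta,f_\delta$.

The span $\mathfrak h$ of $e_1,e_3,e_4,\dots$ is an ideal of $L_1$. Hence $U$ embeds in the ring $\widehat U$ of formal pseudodifferential series $\sum_{j\le j_0}y^ja_j$, where $j\in\frac12\mathbb Z$, $a_j\in U(\mathfrak h)$ and
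$$ay^j=\sum_{i\ge0}\binom ji y^{j-i}(-\operatorname{ad}y)^ia.$$
For a partition $\lambda$ put $e_\lambda=e_{\lambda_1+2}e_{\lambda_2+2}\cdots$. We expand series in the monomials $y^je_\lambda x^i$, whose structure constants lie in $\mathbb Z[\frac12]$, and call $|\lambda|+i$ the {\it defect} of the monomial. If $F$ is homogeneous in weight, its part $F^{(\delta)}$ of defect $\delta$ is a finite sum.

Replacing $xe_i$ by $[x,e_i]$ preserves the defect, while for $i,j\ge2$ replacing $e_ie_j$ by $[e_i,e_j]$ raises it by $2$. So the defect defines a decreasing filtration. In the associated graded ring $\D$ the elements $y,e_3,e_4,\dots$ commute. It is a ring of differential operators, with
\begin{equation}\label{jets}
x=\frac d{dz},\qquad y=T(z),\qquad e_{j+2}=\frac{T^{(j)}(z)}{j!}
\end{equation}
for an indeterminate function $T$. It has no zero divisors, and the same is true modulo an odd prime $\ell$. For $F$ with rational coefficients let $\nu(F)$ be their least $\ell$-adic valuation. Then $\nu(FF')\ge\nu(F)+\nu(F')$, with equality for the product in $\D$.

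Finally, $e_j\in I^{j-1}$. It follows that $I^r$ is spanned by the monomials of $U$ with
\begin{equation}\label{order}
\text{weight}+\text{defect}\ge2r.
\end{equation}
In particular $\gr U=\bigoplus I^r/I^{r+1}$ is a subring of $\D$.

\begin{proposition}\label{G}
There is a series $G\in\widehat U$ of weight $q$, in integer powers of $y$, such that $C=GA$ and $D=GB$. Write $G=G_++G_-$, where $G_+\in U$ and $G_-$ contains only negative powers of $y$. Then $G_-$ has no terms of defect $<\kappa$, and
$$G_+\in I^{q/2},\qquad R:=G_-B\in I^n,\qquad R':=G_-A\in I^{n+q/2-1}.$$
If $(h_-,h_+)=d_k(u_-,u_+)$ in any module, then
\begin{equation}\label{key}
h_+-G_+h_-=R'u_--Ru_+.
\end{equation}
\end{proposition}
\begin{proof}
The weight of $S_{1,3q+2}$ is even, so its highest power of $y$ has a non-zero scalar coefficient. It is therefore invertible in $\widehat U$. The second row of $d_qd_k=0$ shows that we can take for $G$ a scalar multiple of $S_{1,3q+2}^{-1}S_{2q+1,2}$.

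All defects in $G$ are even. In a monomial of $G_-$ the factor $e_\lambda x^i$ has weight at least $q+2$, and its weight is at most three times its defect. So the defect is at least $\kappa$. The elements $R=D-G_+B$ and $R'=C-G_+A$ lie in $U$. These formulas give (\ref{key}), and (\ref{order}) gives the inclusions.
\end{proof}

We approximate $B$, $D$ and $G$ by the operators
$$\Gamma_\delta(h',h)=y^{h'/2}(y^{-1/2}x)^\delta y^{-h/2}\in\D.$$
For $S=B$ or $D$, of weight $p$, and for even $\delta$ put
$$F_\delta=S^{(\delta+1)}-s^S_\delta\,\Gamma_{\delta+1}(\Delta+p,\Delta).$$

\begin{lemma}\label{cov}
We have $F_0=0$. In particular
\begin{equation}\label{B1}
B^{(1)}=y^kx-\tfrac12\Delta\,y^{k-1}e_3.
\end{equation}
Further, $\nu(F_2)\ge0$ for $\ell\ge5$, and $\nu(F_4)\ge\min(0,\nu(S^{(3)}))$ for $\ell\ge7$. For $\ell=3$ these bounds hold after subtracting $2$ and $4$ respectively.
\end{lemma}
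\begin{proof}
Identify $U$ with $V(\Delta)$. The operator $e_{-r}$ has an integer matrix in the basis of monomials. It is computed by moving $e_{-r}$ to the right, using
\begin{gather*}
[e_{-r},e_{j+2}]=(j+r+2)e_{j-r+2},\\
e_{-r}x^iv=\frac{i!}{(i-r)!}\bigl(i-r+(r+1)\Delta\bigr)x^{i-r}v,
\end{gather*}
where the last expression is zero for $i<r$. Induction on the number of factors shows that $e_{-r}$ lowers the defect by at most $r$, and that commutators with $j<r$ lower it by less. Let $\bar e_{-r}$ be the part that lowers it by exactly $r$. Since $e_{-r}Sv=0$, the coefficients of $\bar e_{-r}S^{(\delta+1)}$ are integer combinations of coefficients of $S$ of smaller defect.

Using (\ref{jets}), regard $F\in\D$ as the function $(F\varphi)(0)$ of two power series $T,\varphi$. The displayed formulas say that $\bar e_{-r}$ is the variation of this function when the field $z^{r+1}d/dz$ acts on $T\,dz^2$ and $\varphi\,dz^\Delta$. Under this action $T(0)$ is fixed, $T^{-\Delta/2}\varphi$ transforms as a function, and $T^{-1/2}d/dz$ transforms as a vector field. Hence $\bar e_{-r}$ kills $\Gamma_{\delta+1}(\Delta+p,\Delta)$, and
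$$\bar e_{-r}F_\delta=\bar e_{-r}S^{(\delta+1)}.$$

The monomials of $F_\delta$ are indexed by partitions with $|\lambda|\le\delta+1$. Call their coefficients $c_\lambda$. By the definition of $s^S_\delta$ we have $c_\varnothing=0$. Let $r$ be the smallest part of $\lambda\ne\varnothing$, and $\mu$ its multiplicity. Delete one part $r$ from $\lambda$. The coefficient of the resulting partition in $\bar e_{-r}F_\delta$ is $2(r+1)\mu\,c_\lambda$ plus an integer combination of coefficients $c_{\lambda'}$, where $\lambda'$ has one part fewer than $\lambda$.

So the $c_\lambda$ are found by induction on the number of parts, with one division at each step. For $\delta=0$ all of them vanish. For $|\lambda|\le3$ the divisors are $4,6,8,12$, and for $|\lambda|\le5$ they are these and $10,16,20$. None is divisible by $9$. The divisor is prime to $3$ if $\lambda$ has two parts and $|\lambda|\le3$, or if $\lambda$ has five parts. The bounds follow.
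\end{proof}

For every even $q\ge6$ other than $10$ there is a prime $\ell$ with $3q/4<\ell<q$. This is seen by inspection for $q\le32$. For larger $q$ it follows from Nagura's theorem \cite{Nag} that there is a prime between $a$ and $6a/5$ whenever $a\ge25$. Denote one such prime by $\ell_q$, and put $\ell_{10}=7$. From now on $\Gamma_\delta$ means $\Gamma_\delta(\Delta_+,\Delta_-)$.

\begin{lemma}\label{approx}
1) Let $q\ge6$, $\ell=\ell_q$, and let $\delta$ be even. Then
$$\nu(f_\delta)\ge-\delta,\qquad\nu(G^{(\delta)}-f_\delta\Gamma_\delta)\ge2-\delta.$$
If $q\ne6,10$, then $\nu(f_\delta)=-\delta$. If $q=6$, $\delta\ge2$, or $q=10$, $\delta\ge4$, then $\nu(f_\delta)=1-\delta$.

2) Let $q=4$ or $10$, and $\ell=3$. Then $\nu(G^{(\kappa)}-f_\kappa\Gamma_\kappa)>\nu(f_\kappa)$.
\end{lemma}
\begin{proof}
Suppose that $0<\varepsilon\le2\rho$, and that for both $S=B,D$ and all even $\delta$ up to some bound
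\begin{equation}\label{hyp}
\nu(s^S_\delta)\ge-\rho\delta,\qquad\nu(F_\delta)\ge\varepsilon-\rho\delta.
\end{equation}
Then $\nu(f_\delta)\ge-\rho\delta$ in the same range. We show by induction that also $\nu(G^{(\delta)}-f_\delta\Gamma_\delta)\ge\varepsilon-\rho\delta$. Take the part of defect $\delta+1$ in $GB=D$, and work modulo terms of valuation $\ge\varepsilon-\rho\delta$. The products $G^{(i)}B^{(j+1)}$ with $i+j\le\delta-2$ are negligible. So in $\D$
$$s^D_\delta\Gamma_{\delta+1}(\Delta_+,\Delta)\equiv G^{(\delta)}B^{(1)}+\sum_{i<\delta}f_is^B_{\delta-i}\,\Gamma_{\delta+1}(\Delta_+,\Delta).$$
Since $fs^B=s^D$, this says $(G^{(\delta)}-f_\delta\Gamma_\delta)B^{(1)}\equiv0$. As $\nu(B^{(1)})=0$, the claim follows.

1) Take $\rho=1$, $\varepsilon=2$. The first bound in (\ref{hyp}) holds because $m<\ell^2$. By (\ref{BSA}) and (\ref{norm}) we have $\nu(B),\nu(D)\ge-2$, except that $\nu(D)\ge-4$ for $q=10$. This gives the second bound for $\delta\ge4$, or for $\delta\ge6$ in the exceptional case. Lemma \ref{cov} covers the remaining $\delta$. Next,
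$$f(\ell X)\equiv\frac{1-3X^2/8}{1-X^2/6}\pmod{\ell^2},$$
with an additional factor $1-3X^2/32$ for $q=10$. The coefficient of $X^{2r}$ on the right is $-\frac54\,6^{-r}$ for $r\ge1$. With the additional factor it is $-\frac54\cdot\frac7{16}\,6^{-r}$ for $r\ge2$. This gives $\nu(f_\delta)$, since $\ell_q=5$ only for $q=6$.

2) Take $\varepsilon=1$, with $\rho=\frac32$ for $q=4$, $\kappa=2$, and $\rho=\frac52$ for $q=10$, $\kappa=4$. The number $1/(6k^2)$ has valuation $-2\rho$. All other numbers $1/(6i^2)$ and $3/(8i^2)$ occurring in $s^B,s^D$ have larger valuations. Hence $\nu(s^S_\delta)\ge-\rho\delta=\nu(f_\delta)$. Lemma \ref{cov} gives $\nu(F_2)\ge-2$ and, for $q=10$, $\nu(F_4)\ge-9$. So (\ref{hyp}) holds for $\delta\le\kappa$.
\end{proof}

\begin{proposition}\label{polar}
For even $q\ge4$ we have $G_-^{(\kappa)}\ne0$.
\end{proposition}
\begin{proof}
Let $\D$ act on powers of $y$ by $x=d/dy$, $e_3=1$ and $e_i=0$ for $i>3$. Put $\mu=0$ if $q\equiv1\pmod3$, and $\mu=1$ otherwise. Every monomial of $G^{(\kappa)}$ sends $y^\mu$ to an integer multiple of $y^{\mu+(q-3\kappa)/2}$, and this exponent is $-1$ or $-2$. Since $G_+^{(\kappa)}$ preserves polynomials, it is enough to show that $G^{(\kappa)}y^\mu\ne0$. The coefficient in $\Gamma_\kappa y^\mu$ is
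$$P=2^{-\kappa}\prod_{i=0}^{\kappa-1}(\Delta_--2\mu+3i).$$
Its factors are congruent to $q-2\mu$ modulo $3$. For $q=4,10$ they are prime to $3$, and part 2 of Lemma \ref{approx} applies.

Let $q\ge8$, $q\ne10$ and $\ell=\ell_q$. As $\kappa<\ell$, at most one factor is divisible by $\ell$. All factors lie between $\Delta_--2>q^2>\ell^2$ and $\Delta_-+q+3<27q^2/16<3\ell^2$. None equals $2\ell^2$, because $q-2\mu\not\equiv2\pmod3$. Thus $\nu(f_\kappa P)\le1-\kappa$, and part 1 of Lemma \ref{approx} applies.

For $q=6$, where $\kappa=4$ and $\ell=5$, we use the monomial $y^{-1}e_4^2$ instead. Put $T=1+az^2$ in (\ref{jets}) and $\xi=\int_0^zT^{1/2}dz$, so that $z^2=\xi^2-a\xi^4/3+\cdots$. Then
$$(\Gamma_41)(0)=\frac{d^4}{d\xi^4}T^{-\Delta_-/2}\Big|_{\xi=0}=\Delta_-(3\Delta_-+10)a^2=51\cdot163\,a^2.$$
The coefficient of $y^{-1}e_4^2$ in $f_4\Gamma_4$ therefore has valuation $-3$, whereas $\nu(G^{(4)}-f_4\Gamma_4)\ge-2$.
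\end{proof}

\section{The series $G$ and a thread module}\label{thread}
For $r\ge0$ consider the subquotient
$$W_r={\rm Span}(z^{-r-1},\dots,z^{-1},z,z^2)$$
of the $L_1$-module of Laurent polynomials modulo constants. After rescaling its basis it has type $(e^1,\dots,e^1,e^2,e^1)$, with $r$ initial forms $e^1$. It is a subquotient of Millionshchikov's module $\tilde M_{\ne0}$, and the next lemma is a version of his uniqueness theorem \cite{Mill}.

\begin{lemma}\label{rigid}
Every module of this type that is graded by the weights of Lemma \ref{top} is isomorphic to $W_r$. There is no such graded module of type $(e^2,e^1,\dots,e^1,e^2,e^1)$.
\end{lemma}
\begin{proof}
No vector $z^i\in W_r$ with $i<0$ is killed by both $S_{3,1}$ and $S_{1,5}$. Indeed, (\ref{fun}) gives $S_{3,1}z^i=i(i-1)(i-2)z^{i+3}$ and $S_{1,5}z^{-3}\ne0$. On the other hand $d_1d_0=0$ means that
\begin{equation}\label{rel}
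S_{1,4}e_1=S_{3,1}(e_1^2-\tfrac23e_2),\qquad S_{3,2}e_1=S_{1,5}(e_1^2-\tfrac23e_2).
\end{equation}

Identify a graded module of the first type with $W_r$ so that $e_1$ and $e_2z^{-1}$ agree. The two actions can differ only in the vectors $e_2z^j$, $j\le-3$. Take the largest $j$ where they differ, apply (\ref{rel}) to $z^j$ in both modules, and subtract. We find that $S_{3,1}$ and $S_{1,5}$ kill $z^{j+2}$, which is impossible.

A graded module of the second type consists of some $W_r$ and a vector $w$ with $e_1w=0$, $e_2w=z^{-r-1}$. Applying (\ref{rel}) to $w$ gives the same contradiction.
\end{proof}

Let $L_1$ act on $\K[Y]$ by $e_2=Y$ and $e_i=0$ for $i\ne2$. The action on $\K[Y]\otimes W_r$ extends to an action of $\widehat U$ on $\K((Y^{-1/2}))\otimes W_r$, in which $y^j$ is the binomial series $(Y+e_2)^j$. These actions agree under the inclusions $W_r\subset W_{r+1}$. For even $r\ge2$ let $\gamma_r$ be the coefficient of $Y^{(q-r-2)/2}z^2$ in $Gz^{-r}$.

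\begin{proposition}\label{gamma}
For every even $q\ge2$ we have $\gamma_q\ne0$.
\end{proposition}
\begin{proof}
By homogeneity we may put $Y=1$. First let $q\ge6$ and $\ell=\ell_q$. We claim that
\begin{equation}\label{est}
\nu\bigl(\gamma_r+\tfrac12r!f_r\bigr)\ge2-r.
\end{equation}
Monomials act with $\ell$-integral coefficients. Those of defect $\ge r+2$ kill $z^{-r}$, because $x^{r+2}$ passes through the constants and the others go beyond $z^2$. By Lemma \ref{approx} we may therefore replace $G$ by $f_r\Gamma_r$, and we may multiply out $\Gamma_r$ in $\widehat U$ instead of $\D$. To pass from $z^{-r}$ to $z^2$ with $r$ letters $x$, one must take exactly one letter $e_2$ from the binomial series. It must carry $z^{-1}$ to $z$, so it comes from the factor $y^{-1/2}$ between the two leftmost letters $x$. The resulting coefficient is $-\frac12r!$, which proves (\ref{est}).

If $q\ne6,10$, then $\nu(q!f_q)=1-q$, and hence $\gamma_q\ne0$.

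It remains to treat $q=2,4,6,10$. For odd $j\ge3$ let $-jb_{j,i}$ be the coefficient of $z^{i-j}$ in $Bz^{-j}$, and let $-ja_j$ be the coefficient of $z^2$ in $Dz^{-j}$. By (\ref{B1}),
$$b_{j,1}=1,\qquad b_{j,3}=s^B_2(j-1)(j-2)-k(j-1)-\tfrac12\Delta\quad(j\ge5).$$
Since $G^{(0)}=y^{q/2}$, the identity $GBz^{-j}=Dz^{-j}$ gives
\begin{equation}\label{rec}
\gamma_{j-1}+b_{j,3}\gamma_{j-3}+\dots+b_{j,j-2}\gamma_2+b_{j,j+2}=a_j.
\end{equation}
For $j=3$ this reads $\gamma_2+b_{3,5}=a_3$.

Let $q=6$, $\ell=5$. By (\ref{est}), $\nu(\gamma_2)=-1$ and $\nu(\gamma_4)=-3$. As $\nu(s^B_2)=-2$, we have $\nu(b_{7,3})=-1$. All $b_{7,i}$ and $a_7$ have valuation $\ge-2$. So (\ref{rec}) gives $\nu(\gamma_6)=-4$.

Let $q=10$, $\ell=7$. Now $\nu(\gamma_2)\ge-2$, $\nu(\gamma_4)=-3$ and $\nu(\gamma_6)=-5$. For $j=9,11$ we have $\nu(b_{j,i})\ge-2$ and $\nu(a_j)\ge-4$, while $\nu(b_{9,3})=-1$ and $\nu(b_{11,3})=-2$. So (\ref{rec}) gives $\nu(\gamma_8)=-6$ and then $\nu(\gamma_{10})=-8$.

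For $q=2$, formula (\ref{fun}) gives $\gamma_2=a_3=175/32$.

For $q=4$ we compute directly. By (\ref{BSA}), for the present action $S_p(t)z^{-j}=\psi_p$, where $\psi_0=z^{-j}$, $\psi_i=0$ for $i<0$, and
$$\psi_i=z^2\psi_{i-1}'+\theta_{i-1}\bigl(z\psi_{i-1}+\psi_{i-2}-\theta_{i-2}z\psi_{i-3}\bigr).$$
Taking $(p,t)=(7,-\frac32)$ and $(11,-\frac23)$ we obtain
\begin{gather*}
b_{3,5}=\frac{3263}{27},\qquad b_{5,3}=-\frac{200}9,\qquad b_{5,7}=-\frac{12350}9,\\
a_3=\frac{574423}{3200},\qquad a_5=-\frac{4639191}{1024}.
\end{gather*}
By (\ref{rec}) the $3$-adic valuations of $\gamma_2$ and $\gamma_4$ are $-3$ and $-5$.
\end{proof}

\section{Main theorem}
We say that a Massey product {\it determines} $g^q_+$ if, for some $c\ne0$, it contains $cg^q_+$ and is contained in the line $cg^q_++\K g^q_-$. Such a product is non-trivial.

\begin{theorem}\label{main}
The classes $e^1,e^2$ generate $H^*(L_1)$ by non-trivial Massey products of the least possible orders. More precisely, let $q\ge2$, $k=q-1$, and let $N(q)$ be given by (\ref{Nq}).

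1) The product $\langle\underbrace{e^2,\dots,e^2}_k,g^k_+,e^1\rangle$ of order $q+1$ consists of a single non-zero multiple of $g^q_-$.

2) For odd $q$, the product $\langle\underbrace{e^2,\dots,e^2}_{(3k+2)/2},g^k_+\rangle$ of order $N(q)$ determines $g^q_+$.

3) For even $q$, the ordinary product
$$\langle\underbrace{e^2,\dots,e^2}_{(3k-1)/2},\,g^k_-,\,\underbrace{e^1,\dots,e^1}_k,e^2,e^1\rangle$$
of order $5q/2$ determines $g^q_+$. For $q=2$ this order equals $N(2)$.

4) For even $q\ge4$, there are matrices $\omega_i$ over $H^1(L_1)$ such that the product $\langle\omega_{N(q)-1},\dots,\omega_1,g^k_+\rangle$ of order $N(q)$ determines $g^q_+$.

5) Consider any Massey product, ordinary or matrix, with values in $H^q(L_1)$. If its order is less than $q+1$, all its values are zero. If its order is less than $N(q)$, all its values lie in $\K g^q_-$.

6) For even $q\ge6$, all values in $H^q(L_1)$ of non-trivial ordinary products of order $N(q)$ lie in $\K g^q_-$.
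\end{theorem}

\begin{proof}
The first assertion follows from 1)--5) by induction on $q$. Parts 1) and 2) are Artel'nykh's series, and we include their proofs. In 1)--3) we apply Proposition \ref{dict} and compare $M$ with the graded module $M^\circ=V^\circ\otimes W^\circ$ of Lemma \ref{top}. If all $\omega_i=e^2$, then $e_1$ acts on $V^\circ$ by zero for reasons of parity, so $V^\circ=\K[Y]/(Y^{a+1})$.

\smallskip
1) Here $M^\circ=\K[x,y]/(x^2,y^{k+1})$, and $\sigma$ has weight $2k+1$. On any $M$ the operators $A,C,D$ vanish, since their weights are larger. The vector $Bu_+$ can be computed in $M^\circ$. By (\ref{ab}) it is a fixed non-zero multiple of $\sigma$.

\smallskip
2) Here $\sigma$ has weight $3k+2$. On any $M$ we have $C=0$, and $Du_+$ is a fixed non-zero multiple of $\sigma$. On $M^\circ$ the operator $B$ vanishes, because its weight is odd. So $(0,\tau)$ solves (\ref{system}) there with $c_-=0$.

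\smallskip
3) By Lemma \ref{rigid}, for all $V,W$ of the required types
$$M^\circ=\K[Y]/(Y^m)\otimes W_k.$$
The weight of $Y^iz^j$ is $2i+j+q$. We have $\tau=z^{-q}$, and $\sigma$ is a fixed multiple of $Y^{m-1}z^2$, of weight $4q-2$. Write $M^\circ_r$ for the part of weight $r$. By (\ref{B1}),
$$B(Y^iz^j)=jY^{i+k}z^{j+1}+\cdots\quad(j\le-2),\qquad Bz^{-1}=\tfrac12\Delta Y^{k-1}z^2,$$
where the dots denote higher powers of $z$. In weights $\le k$ we have $i\le(k-1)/2$, so $i+k<m$. Hence $B$ is injective on $M^\circ_r$ for $r\le k$.

The basis of $M^\circ_k$ corresponds to $j=1-q,3-q,\dots,-1$. The basis of $M^\circ_{3q-2}$ corresponds to $j=2-q,4-q,\dots,-2$ and $j=2$. Both spaces have dimension $q/2$. So there is a unique $u\in M^\circ_k$ with $Bu=A\tau$.

Lift $\tau$ and $u$ homogeneously to $\K[Y]\otimes W_k$. There $A\tau-Bu=\alpha Y^mz^{-q}$, where $\alpha\ne0$ is the coefficient of $y^m$ in $A$. By Proposition \ref{G},
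$$C\tau-Du=\alpha Y^mGz^{-q}.$$
In $M^\circ$ this equals $\alpha\gamma_qY^{m-1}z^2$, which is non-zero by Proposition \ref{gamma}. Thus the product is defined and contains a non-zero multiple of $g^q_+$.

Now take any solution of (\ref{system}) in any $M$. Both $Au_-$ and $\sigma$ involve only weights $\ge3q-2$. By the injectivity just proved, $u_+$ involves only weights $\ge k$. The part of weight $3q-2$ of the first equation then shows that the component of $u_+$ of weight $k$ is $u$. Therefore $Cu_--Du_+$ is the same as in $M^\circ$, and $c_+$ does not depend on the defining system.

\smallskip
4) Recall that $n=N(q)-1$. We claim that $R\notin UB+I^{n+1}$. Otherwise $(G_--Q)B\in I^{n+1}$ for some $Q\in U$ of weight $q$. The series $G_-$ and $Q$ have no monomials in common. So by Proposition \ref{polar}, $G_--Q$ has a non-zero part of defect $\le\kappa$. As $\D$ has no zero divisors, $(G_--Q)B$ has a non-zero part of defect $\le\kappa+1$. Its weight is $3q-1$, and this contradicts (\ref{order}).

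Thus $R$ is a non-zero element of $I^nV'$, where $V'=U/(UB+I^{n+1})$. Let $V$ be the quotient of $V'$ by a complement to $\K R$ in $I^nV'$. The filtration $V^i=I^iV$ makes it a module of some type $(\omega_1,\dots,\omega_n)$, with $\tau=1$ and $\sigma=R$. In it $B\tau=0$ and $D\tau=\sigma$. So the product is defined and contains $\pm g^q_+$.

In any module of the same type we still have $R\tau=\sigma$, because the action of $I^n$ depends only on the type. Both $R$ and $R'$ kill $M'=V^1$, and $G_+$ kills $\sigma$. Hence (\ref{key}) gives $c_+=-1$ for every solution of (\ref{system}).

\smallskip
5) Let $N$ be the order. We have $\Delta_-(q)-\Delta_+(k)=2q-1$ and $\Delta_+(q)-\Delta_+(k)=3q-1$. So Lemma \ref{weights} proves the first statement, and also the second for odd $q$.

Let $q\ge4$ be even. Choose $\A$ as in Lemma \ref{weights}, with value $c_-g^q_-+c_+g^q_+$, and let $\A_p$ be its part of degree $p$. By (\ref{MC}), $\A_1$ is a representation of $L_1$. Let $M$ be the space of scalar matrices supported in the blocks of degree $k$, the corner included. Let $M_r\subset M$ correspond to the blocks of length $\ge r$. The commutator with $\A_1$ makes $M$ an $L_1$-module, with
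$$M=M_1,\qquad L_1M_r\subset M_{r+1},\qquad M_{N+1}=0.$$
The part of degree $q$ in (\ref{MC}) says that the differential of the $M$-valued cochain $\A_k$ is $Z-cE$, where
$$Z=\sum_{p=2}^{q-2}\bar\A_p\A_{q-p}.$$
Since $p(q-p)\ge2(q-2)$, a block of $Z$ of length $r$ involves only weights $\le\Delta_+-6q+8+2r$.

Choose a weight-preserving chain map from the resolution of Theorem \ref{res} to the standard resolution $U\otimes\Lambda^*L_1$. It turns $Z$ into a pair $(Z_-,Z_+)$. Here $Z_\pm$ is a sum of terms $aZ(\xi)$, where $a\in U$ and $\xi\in\Lambda^qL_1$ have total weight $\Delta_\pm$. By (\ref{order}), an element $a$ of weight $w$ lies in $I^{\lceil w/2\rceil}$. Hence
$$Z_+\in M_{3q-4},\qquad Z_-\in M_{3q-4-q/2},\qquad G_+Z_-\in M_{3q-4}.$$
The same map turns $\A_k$ into a pair with $d_k(u_-,u_+)=(Z_--c_-E,Z_+-c_+E)$. If $N<3q-4$, then (\ref{key}) becomes
\begin{equation}\label{final}
c_+E=Ru_+-R'u_-.
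\end{equation}
Now let $N\le n$. Then $N<3q-4$, and the right side of (\ref{final}) lies in $M_{n+1}=0$. So $c_+=0$.

For $q=2$ take for $M$ the space of scalar matrices supported in the last column above the diagonal. The other columns of $\A$ define an action on $M$, and the last column is a cochain with differential $-cE$. The same argument applies with $Z=0$.

\smallskip
6) All entries of a non-trivial product are non-zero, since the blocks covering a zero entry can be replaced by zeros. Suppose that $N=n+1$ and $c_+\ne0$. We have $N<3q-4$, so (\ref{final}) shows that $M_1\ne M_2$. Thus one entry has degree $k$ and the others have degree $1$. We are in the setting of Proposition \ref{dict}, with $a+b=n$.

Pass to the $\gr U$-module $\gr V\otimes\gr W$ associated with the filtrations $V^i,W^j$. As $R'\in I^{n+1}$, formula (\ref{key}) gives $\beta_+\ne0$ and the first of the relations
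\begin{equation}\label{lead}
R^{(\kappa+1)}\tau\ne0,\qquad B^{(1)}\tau=0.
\end{equation}
The second follows from (\ref{system}), because $B\in I^q$, $A\in I^{q+1}$ and $q<n$.

Write $\omega_i=x_ie^1+y_ie^2$. The relation $[y,[y,x]]=0$ of $\gr U$ gives
$$x_{i-1}y_iy_{i+1}-2y_{i-1}x_iy_{i+1}+y_{i-1}y_ix_{i+1}=0.$$
If two of three consecutive $y_i$ are non-zero, so is the third. Call $V$ dense if all $y_i\ne0$. In that case $x_i/y_i$ is an arithmetic progression. So $\gr V$ is a quotient of a module $\K[Y]$ with $y=Y$ and $x=\alpha Y^2d/dY+\beta Y$. If $V$ is not dense, the neighbours of a form outside $\K e^1$ lie in $\K e^1$. Lemmas \ref{top} and \ref{rigid}, applied to duals of subquotients, then show that at most one of $\omega_2,\dots,\omega_a$ lies outside $\K e^1$. The same applies to $W$.

Let $V$ and $W$ both be dense, with variables $Y_1,Y_2$ and, say, $a\ge b$. By (\ref{B1}), $B^{(1)}\tau=(Y_1+Y_2)^{q-2}Q$ for a quadratic form $Q$. If $b\le1$, then $a\ge q$, so this vector already vanishes in $\K[Y_1]\otimes\gr W$. If $b\ge2$, we use the hard Lefschetz theorem for $\K[Y_1,Y_2]/(Y_1^{a+1},Y_2^{b+1})$: multiplication by $(Y_1+Y_2)^{n-4}$ is injective in degree $2$. Since $q-2\le n-4$, we get $Q=0$, and the vector vanishes in $\K[Y_1,Y_2]$. In either of these larger modules $y$ is injective. But $y^jR^{(\kappa+1)}=y^jG_-^{(\kappa)}B^{(1)}$ lies in $(\gr U)B^{(1)}$ for large $j$. So $R^{(\kappa+1)}\tau=0$, contrary to (\ref{lead}).

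In the remaining cases we count the entries lying in $\K e^1$. The element $R^{(\kappa+1)}$ is a combination of words in $x,y$ of length $n$ with $\kappa+1$ letters $x$. By (\ref{lead}) there are therefore at most $\kappa+1$ such entries. If neither module is dense, there are at least $n-4$. Suppose that $V$ is dense and $W$ is not; the opposite case is symmetric.

If $\eta_1\in\K e^1$, then $a\le k-1$, for otherwise $B^{(1)}\tau$ would contain $v_k\otimes w_1$ with non-zero coefficient. This gives at least $b-1\ge n-q+1$ entries in $\K e^1$. If $\eta_1\notin\K e^1$, then $\eta_2\in\K e^1$. Now $a\le k-2$, for otherwise the term with $e_3$ in (\ref{B1}) would produce $v_{k-1}\otimes w_2$, which nothing cancels. This gives at least $b-2\ge n-q+1$ such entries.

In every case the number is at least $n-q+1=(q+\kappa)/2+1>\kappa+1$, a contradiction.
\end{proof}

\begin{remark}
For even $q\ge6$, the least order of a non-trivial ordinary product containing $g^q_+$ thus lies between $\lfloor5q/3\rfloor+3$ and $5q/2$. For $q=4$ it lies between $8$ and $10$. Its exact value remains open.
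\end{remark}

\end{document}
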